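\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Computability of 1-manifolds without chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A semi-computable set in a computable metric space can fail to be computable, but its topology sometimes rules this out. Burnik and Iljazovi\'{c} proved that it does so for every 1-manifold, compact or not, which has finitely many components and a semi-computable boundary. We give a short, self-contained proof of their theorem. A ball is shown to meet the manifold by finding one rational open set which satisfies three inclusions, each of them semi-decidable by the definition of semi-computability. The same test handles lines, rays, arcs and circles.
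\end{abstract}

\maketitle

\section{Introduction}

A compact subset $S$ of a computable metric space is semi-computable if an algorithm lists the finite unions of rational balls that cover it. It is computable if the rational balls that meet it can be listed as well. The implication
\begin{equation}\label{impl}
S\text{ semi-computable}\ \Rightarrow\ S\text{ computable}
\end{equation}
already fails for segments in $\R$. Miller \cite{miller} discovered that it holds for topological spheres in Euclidean space, and for cells with semi-computable boundary sphere. Iljazovi\'{c} \cite{compact} extended this to compact manifolds with computable boundary in any computable metric space.

To treat noncompact sets, Burnik and Iljazovi\'{c} \cite{BI} call $S$ semi-c.c.b.\ if its intersections with closed balls are compact, and are uniformly semi-computable for rational balls. They call $S$ c.c.b.\ if, in addition, the rational balls that meet $S$ can be listed. Their main result \cite[Theorem 7.3]{BI} says that if $M$ is a 1-manifold with boundary which has finitely many components, then
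\begin{equation}\label{impl-main}
M\text{ and }\partial M\text{ semi-c.c.b.}\ \Rightarrow\ M\text{ c.c.b.}
\end{equation}
Their proof covers longer and longer parts of $M$ by finer and finer formal chains, and shows that certain links must meet $M$. Rays and lines need separate constructions, while arcs and circles are referred to \cite{compact}.

Later work placed this result in wider settings. Iljazovi\'{c} and Su\v{s}i\'{c} \cite{IS} reach some noncompact manifolds, among them copies of $\R^n$, by an effective compactification followed by a theorem on compact manifolds in computable topological spaces. Iljazovi\'{c} \cite{graphs} generalized (\ref{impl-main}) to graphs made of arcs and rays (we take the statement from \cite{CCHI}). Amir and Hoyrup \cite{AH1,AH2} simplified many proofs of (\ref{impl}) by means of topological invariants, but their theory is confined to compact sets.

In this paper we prove (\ref{impl-main}), in every computable metric space, directly from the definitions. The proof needs no chains, no estimates of diameters, no formal disjointness or containment, and no compactification. It does not use any earlier result on (\ref{impl}), not even for arcs and circles. The only theorem we quote is the classification of connected 1-manifolds, which is also used in \cite{BI}.

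Several of the ideas are not ours. Testing a ball by deleting it and detecting that a topological property has been lost is the strategy of \cite{AH1,AH2}. The use of connectedness, and of a few fixed balls to orient a line, comes from \cite{BI}. The passage from local to global enumerability by compactness, which we use for circles, comes from \cite{compact}. Our contribution is the test (C1)--(C3) below. It replaces a whole chain by a single set, and it treats an end at infinity and an end on the boundary in the same way.

Section \ref{sect-basic} contains the definitions and two elementary lemmas. In Section \ref{sect-lines} we prove that a line which is open and closed in the difference of two semi-c.c.b.\ sets is computably enumerable (Theorem \ref{line}). In Section \ref{sect-mnf} we deduce that each component of $M$ is computably enumerable (Theorem \ref{component}), and this gives (\ref{impl-main}) (Theorem \ref{main}).

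\section{Basic notions and techniques}\label{sect-basic}

We follow the notation of \cite{BI}. In particular, $\langle s,t\rangle$ is an open interval, and $B(x,r)$ and $\widehat{B}(x,r)$ are the open and the closed ball with center $x$ and radius $r$.

\subsection{Computable metric spaces}
A \textbf{computable metric space} $(X,d,\alpha)$ consists of a metric space $(X,d)$ and a dense sequence $\alpha$ for which the reals $d(\alpha_i,\alpha_j)$ are uniformly computable. We fix such a space for the whole paper. A point $x$ is \textbf{computable} if from $k\in\N$ one can compute an $i$ with $d(x,\alpha_i)<2^{-k}$.

Let $(\lambda_i,\rho_i)_{i\in\N}$ effectively enumerate all pairs consisting of a term of $\alpha$ and a positive rational number. Let $([j])_{j\in\N}$ enumerate all nonempty finite subsets of $\N$, so that the list of elements of $[j]$ can be computed from $j$. Put
\[
I_i=B(\lambda_i,\rho_i),\qquad \widehat{I}_i=\widehat{B}(\lambda_i,\rho_i),\qquad
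J_j=\bigcup_{i\in[j]}I_i,\qquad \widehat{J}_j=\bigcup_{i\in[j]}\widehat{I}_i .
\]
The $I_i$ are the \textbf{rational balls} and the $J_j$ are the \textbf{rational open sets}. The set $\widehat{J}_j$ is closed and contains $J_j$. Given finitely many rational balls and rational open sets, we can compute an index of their union.

\begin{lem}\label{cover}
Let $P\subseteq G\subseteq S\subseteq X$, where $P$ is nonempty and compact and $G$ is open in $S$. Then there is $j\in\N$ such that $P\subseteq J_j$ and $S\cap\widehat{J}_j\subseteq G$.
\end{lem}
\begin{proof}
For $x\in P$ take a rational $r>0$ with $S\cap B(x,2r)\subseteq G$, and take $i$ with $\rho_i=r$ and $d(x,\lambda_i)<r$. Then $x\in I_i$ and $S\cap\widehat{I}_i\subseteq G$. Finitely many of these balls $I_i$ cover $P$. Let $[j]$ be the set of their indices.
\end{proof}

\subsection{Semi-c.c.b.\ sets}
A set $S\subseteq X$ is \textbf{semi-c.c.b.}\ if its intersection with every closed ball is compact and the set
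\[
\{(i,j)\in\N^2\mid S\cap\widehat{I}_i\subseteq J_j\}
\]
is computably enumerable (c.e.). Such a set is closed, since every convergent sequence lies in a closed ball.

We call a set $A\subseteq X$ \textbf{c.e.}\ if $\{i\in\N\mid I_i\cap A\neq\emptyset\}$ is c.e. This is the usual notion, except that we do not require $A$ to be closed. A finite union of c.e.\ sets is c.e., and so is any set with a dense c.e.\ subset. A set is \textbf{c.c.b.}\ (computable compact on closed balls) if it is both semi-c.c.b.\ and c.e.

Like Lemma \ref{cover}, the next lemma is standard; part (2) can be found in \cite{CCHI}.

\begin{lem}\label{basic}
Let $S$ be semi-c.c.b.
\begin{enumerate}
\item Each set $S\cap\widehat{J}_j$ is compact, and the relation $S\cap\widehat{J}_j\subseteq J_k$ is c.e.\ in $(j,k)$.
\item For each $m\in\N$ the set $S\setminus I_m$ is semi-c.c.b.
\end{enumerate}
\end{lem}
\begin{proof}
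(1) The set $S\cap\widehat{J}_j$ is the union of the finitely many compact sets $S\cap\widehat{I}_i$, $i\in[j]$. It is contained in $J_k$ exactly when each of them is.

(2) The set $S\setminus I_m$ is closed in $S$, so it meets closed balls in compact sets. The inclusion $(S\setminus I_m)\cap\widehat{I}_i\subseteq J_j$ is equivalent to $S\cap\widehat{I}_i\subseteq J_j\cup I_m$.
\end{proof}

\section{Topological lines}\label{sect-lines}

A \textbf{topological line} is a space homeomorphic to $\R$. Suppose for a moment that $L$ is a semi-c.c.b.\ topological line. How can we confirm that a ball $I_i$ meets its right half?

We mark a point of $L$ and fix a small open set $J_b$ further to the left. Then we search for a rational open set $J_j$ which contains the marked point, and which $L$ can leave only through $J_b$ or through $I_i$. If $I_i$ meets the right half of $L$, a thin neighborhood of the arc from $J_b$ to $I_i$ is such a set. Conversely, suppose such a set is found, and follow $L$ to the right from the marked point. We must leave $J_j$, because $L\cap\widehat{J}_j$ is compact, and we never visit $J_b$. So we visit $I_i$.

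The argument still works when $L$ ends on a semi-c.c.b.\ set $T$ instead of going to infinity, provided that $\widehat{J}_j$ is required to avoid $T$.

\begin{thm}\label{line}
Let $T\subseteq S$ be semi-c.c.b.\ sets. Suppose $L\subseteq S\setminus T$ is a topological line which is both open and closed in $S\setminus T$. Then $L$ is c.e.
\end{thm}
\begin{proof}
Let $f:\R\to L$ be a homeomorphism. Since $T$ is closed, $L$ is open in $S$, so $f$ maps open intervals to open subsets of $S$. Applying Lemma \ref{cover} to singletons, fix $a,b\in\N$ such that
\begin{align}
f(-1)&\in J_a, & S\cap\widehat{J}_a&\subseteq f(\langle -2,0\rangle),\label{a}\\
f(-2)&\in J_b, & S\cap\widehat{J}_b&\subseteq f(\langle -\infty,-1\rangle).\label{b}
\end{align}
Let $\Omega$ be the set of all $i\in\N$ for which there exists $j\in\N$ with
\begin{enumerate}
\item[(C1)] $S\cap\widehat{J}_a\subseteq J_j$;
\item[(C2)] $S\cap\widehat{J}_j\subseteq J_j\cup J_b\cup I_i$;
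\item[(C3)] $T\cap\widehat{J}_j\subseteq J_b$.
\end{enumerate}
By Lemma \ref{basic}(1), $\Omega$ is c.e. By (\ref{b}) we have $T\cap J_b\subseteq T\cap L=\emptyset$, so (C3) says precisely that $T\cap\widehat{J}_j=\emptyset$.

\smallskip
\emph{If $i\in\Omega$, then $I_i$ meets $L$.}
Let $j$ satisfy (C1)--(C3), and suppose $I_i\cap L=\emptyset$. The connected set $R=f([-1,\infty\rangle)$ misses $I_i$, and by (\ref{b}) it misses $J_b$. So (C2) gives
\[
R\cap\widehat{J}_j=R\cap J_j.
\]
This set is both closed and open in $R$, and it contains $f(-1)$ by (\ref{a}) and (C1). Hence it equals $R$, and with (C3) we obtain
\[
R\subseteq S\cap\widehat{J}_j\subseteq S\setminus T.
\]
Now $R$ is closed in $L$, hence in $S\setminus T$, hence in the compact set $S\cap\widehat{J}_j$. This makes $R$ compact, which is false.

\smallskip
\emph{If $f(t)\in I_i$ for some $t\geq0$, then $i\in\Omega$.}
Put
\[
P=f([-2,t]),\qquad G=f(\langle -2,t\rangle)\cup\bigl(L\cap(J_b\cup I_i)\bigr).
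\]
The set $G$ is open in $S$. It contains the compact set $P$, because $f(-2)\in J_b$ and $f(t)\in I_i$. Lemma \ref{cover} gives $j$ such that $P\subseteq J_j$ and $S\cap\widehat{J}_j\subseteq G$. Then (C1) holds because $S\cap\widehat{J}_a\subseteq P$ by (\ref{a}). Condition (C2) holds because $G\subseteq P\cup J_b\cup I_i$, and (C3) holds because $T\cap\widehat{J}_j\subseteq T\cap G=\emptyset$.

\smallskip
The same construction for the homeomorphism $t\mapsto f(-t)$ gives a c.e.\ set $\Omega'$. Every ball with index in $\Omega'$ meets $L$, and $i\in\Omega'$ whenever $f(t)\in I_i$ for some $t\leq0$. Therefore $\{i\in\N\mid I_i\cap L\neq\emptyset\}=\Omega\cup\Omega'$, and this set is c.e.
\end{proof}

Theorem \ref{line} contains the results on rays and lines in \cite[Theorems 5.2 and 6.2]{BI}. We record this, although it is not needed for the main theorem. A \textbf{topological ray} is a homeomorphic image of $[0,\infty\rangle$, and its \textbf{endpoint} is the image of $0$.

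\begin{cor}\label{ray}
Let $K$ and $F$ be disjoint closed sets such that $K\cup F$ is semi-c.c.b. If $K$ is a topological line, or a topological ray with a computable endpoint $x$, then $K$ is c.e.
\end{cor}
\begin{proof}
Let $S=K\cup F$. Let $T=\emptyset$ for a line and $T=\{x\}$ for a ray. The set $\{x\}$ is semi-c.c.b., since $\{x\}\cap\widehat{I}_i\subseteq J_j$ holds if and only if $d(x,\lambda_i)>\rho_i$ or $d(x,\lambda_k)<\rho_k$ for some $k\in[j]$. Theorem \ref{line} applies to $L=K\setminus T$, which is dense in $K$.
\end{proof}

The hypothesis that $K$ is closed is implicit in \cite{BI}, and it cannot be omitted. For a counterexample take $K=[0,\gamma\rangle$ and $F=\{\gamma\}$ in $\R$, where $\gamma>0$ is a noncomputable limit of a computable decreasing sequence of rationals.

\section{1-manifolds}\label{sect-mnf}

A \textbf{1-manifold with boundary} is a second countable Hausdorff space $M$ covered by open sets homeomorphic to $\R$ or to $[0,\infty\rangle$. Its \textbf{boundary} $\partial M$, which may be empty, is the set of points with no open neighborhood homeomorphic to $\R$. Since $M$ is locally connected, each component $K$ of $M$ is open and closed in $M$. Thus $K$ is itself a 1-manifold with boundary, and $\partial K=K\cap\partial M$. We use the classical classification (see e.g.\ \cite{gale}).

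\begin{fact}\label{class}
Every nonempty connected 1-manifold with boundary is homeomorphic to $\R$, $[0,\infty\rangle$, $[0,1]$ or the circle $S^1$.
\end{fact}

The following is \cite[Theorem 7.2]{BI}. It makes no assumption on the number of components.

\begin{thm}\label{component}
Let $M\subseteq X$ be a 1-manifold with boundary such that $M$ and $\partial M$ are semi-c.c.b. Then every component $K$ of $M$ is c.e.
\end{thm}
\begin{proof}
Suppose $K$ is not homeomorphic to $S^1$. By Fact \ref{class}, $L=K\setminus\partial M$ is a topological line which is dense in $K$. It is open and closed in $M\setminus\partial M$. Theorem \ref{line}, with $S=M$ and $T=\partial M$, shows that $L$ is c.e. Hence so is $K$.

Suppose $K$ is homeomorphic to $S^1$. For $x\in K$ choose $m$ such that $x\in I_m$ and $K\not\subseteq I_m$, and let $L_x$ be the component of $x$ in $M\cap I_m$. By local connectedness, $L_x$ is open and closed in $M\cap I_m$. It is a nonempty, connected, open, proper subset of the circle $K$, so it is a topological line. By Lemma \ref{basic}(2) we can apply Theorem \ref{line} with $S=M$ and $T=M\setminus I_m$, so $L_x$ is c.e. Being compact, $K$ is the union of finitely many of the sets $L_x$. Hence $K$ is c.e.
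\end{proof}

We arrive at the main theorem of \cite{BI}.

\begin{thm}\label{main}
Let $(X,d,\alpha)$ be any computable metric space, and let $M\subseteq X$ be a 1-manifold with boundary having finitely many components. If $M$ and $\partial M$ are semi-c.c.b., then $M$ is c.c.b.
\end{thm}
\begin{proof}
By Theorem \ref{component}, $M$ is a finite union of c.e.\ sets, so it is c.e.
\end{proof}

The version for co-c.e.\ sets \cite[Theorem 7.5]{BI} follows as it does there. A set is \textbf{co-c.e.}\ if its complement is $\bigcup_{k\in E}I_k$ for some c.e.\ set $E\subseteq\N$. A closed set is \textbf{computable} if it is c.e.\ and co-c.e. The space has the \textbf{effective covering property} if the relation $\widehat{I}_i\subseteq J_j$ is c.e.

\begin{cor}
Assume that $(X,d,\alpha)$ has the effective covering property and that its closed balls are compact. Let $M\subseteq X$ be a 1-manifold with boundary having finitely many components. If $M$ and $\partial M$ are co-c.e., then $M$ is computable.
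\end{cor}
\begin{proof}
Let $X\setminus S=\bigcup_{k\in E}I_k$ with $E$ c.e. Then $S$ meets closed balls in compact sets. By compactness, $S\cap\widehat{I}_i\subseteq J_j$ holds if and only if $\widehat{I}_i$ is covered by $J_j$ together with finitely many balls $I_k$, $k\in E$. This is a c.e.\ condition. So co-c.e.\ sets are semi-c.c.b., and Theorem \ref{main} applies.
\end{proof}

Finally, note where the proof is not uniform. For each component it uses finitely many indices which are chosen rather than computed: $a$ and $b$ for each direction of each line, and the indices $m$ in the case of a circle. This is why Theorem \ref{main} asks for finitely many components. That hypothesis is necessary, as the example $(\N\setminus E)\times\R\subseteq\R^2$ from \cite{BI} shows, where $E\subseteq\N$ is c.e.\ but not computable.

\end{document}
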